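\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Dt{\partial_t}
\def\Nx{\nabla_x}
\def\Dx{\Delta_x}
\def\eb{\varepsilon}
\def\Ree{\operatorname{Re}}
\def\Imm{\operatorname{Im}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[Supercritical reaction-diffusion systems]{Supercritical reaction-diffusion systems: differentiability of the semigroup and loss of backward uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B41, 35B65, 35K57, 37L30}
\keywords{Reaction-diffusion system, monotone nonlinearity, differentiability, partial regularity, backward uniqueness, attractors}

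\begin{document}
\begin{abstract}
We consider reaction-diffusion systems in a bounded domain whose nonlinearity is monotone up to a linear term and may grow arbitrarily fast. Solutions of such systems can stay unbounded for all time. We prove that the solution operators are nevertheless of class $C^1$ in $L^2$ in every space dimension, and of class $C^{1,\gamma}$ for polynomial nonlinearities. Hence the classical estimate for the dimension of the attractor holds, and an exponential attractor exists, under no further assumptions. We bound the dimension of the singular set at every time and give matching examples. Finally, we show that in dimension $d\ge5$ a smooth system may have an arbitrarily small exponent $\gamma$, and that distinct trajectories on its attractor may merge in finite time.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Let $\Omega\subset\R^d$ be a bounded smooth domain. This paper deals with the dynamics generated by
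\begin{equation}\label{rds}
\Dt u=a\Dx u-f(u)+g,\qquad u\big|_{\partial\Omega}=0,\qquad u\big|_{t=0}=u_0.
\end{equation}
Here $u$ takes values in $\R^k$, the constant matrix $a$ satisfies $a+a^*>0$, $g\in L^2(\Omega)$, and
\begin{equation}\label{f}
f\in C^1(\R^k,\R^k),\qquad f(u).u\ge-C,\qquad f'(u)\ge-K.
\end{equation}

These conditions are standard in the theory of attractors, see \cite{BV,Tem}. Whatever the growth of $f$, they give a Lipschitz solution semigroup $S(t)$ in $H=L^2(\Omega)$, a global attractor $\mathcal A$, and control of the $H^2$-norm, see \cite{Z,KSZ}. If $g$ is bounded and either $d\le3$ or
\begin{equation}\label{growth}
|f(u)|\le C(1+|u|^p)
\end{equation}
with $p<p_{crit}:=d/(d-4)$, then solutions become bounded. In this \emph{subcritical} case the semigroup has the two properties on which its geometric study rests: it is \emph{differentiable} with respect to the initial data, and it is \emph{injective} on the attractor.

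The \emph{supercritical} case was studied by Zelik \cite{Z} and by Kostianko, Sun and Zelik \cite{KSZ}. It is shown in \cite{KSZ} that weak solutions become strong if $f$ has polynomial growth, and that $p_{crit}$ can be raised by some $\eb(a)>0$. An exponential attractor is constructed there if, in addition, $|f'(u)|\le C(1+|u|+|f(u)|)$ and $|f|^2$ is comparable to a convex function. Problem 3 of that paper names the lack of differentiability as the reason for not using the volume contraction method, and regards this lack as the usual situation in supercritical problems. Work on related nonsmooth equations also bypasses linearization, at the price of weaker estimates. See \cite{SZ} for obstacle potentials, and \cite{PPZ}, where a dimension bound of order $K^d\log^2K$ is obtained for scalar equations with a maximal monotone graph.

Our main result is that differentiability never fails under \eqref{f}.

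\begin{theorem}\label{T1}
Let \eqref{f} hold, with no restriction on $d$ or on the growth of $f$. Then, for every $t>0$, the map $S(t):H\to H$ is Fr\'echet differentiable. Its derivative $DS(t)(u_0)$ is compact, and it is uniformly continuous in $u_0$, in the operator norm, on bounded subsets of $H$. If $f\in C^2$ and $|f''(u)|\le C(1+|u|)^q$ for some $q\ge0$, then $DS(t)$ is H\"older continuous on bounded sets with an exponent $\gamma=\gamma(a,d,q)>0$.
\end{theorem}

This settles Problem 3 of \cite{KSZ} and removes all the extra hypotheses used there to construct an exponential attractor. Let $\alpha>0$ be the least eigenvalue of $(a+a^*)/2$.

\begin{corollary}\label{C1}
Under \eqref{f} the semigroup $S(t)$ has an exponential attractor in $H$, and
\begin{equation}\label{dim}
\dim_F(\mathcal A,H)\le 1+C_d\,k\,|\Omega|\,(K/\alpha)^{d/2}.
\end{equation}
\end{corollary}

Theorem \ref{T1} does not come from hidden boundedness of solutions. Call a point $(t,x)\in(0,\infty)\times\Omega$ \emph{singular} if $u$ is not essentially bounded in any neighbourhood of it, and let $\Sigma_t\subset\Omega$ be the set of singular points at time $t$. Near all other points $u$ is as smooth as $f$ and $g$ permit.

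\begin{theorem}\label{T2}
Let \eqref{f} hold, $g\in L^\infty(\Omega)$, and let $u$ be a weak solution of \eqref{rds} or, more generally, a local solution with $\Dt u,D_x^2u\in L^\infty_t(L^2_x)$. Then, for every $t>0$,
$$
\dim_H\Sigma_t\le d-4,\qquad\text{and}\qquad \dim_H\Sigma_t\le d-\frac{4p}{p-1}\ \text{ if \eqref{growth} holds, } p>1.
$$
A negative bound means that $\Sigma_t$ is empty. Conversely, for every $p>1$ and every integer $l$ with $0\le l<d-\frac{4p}{p-1}$, there is a Ginzburg-Landau equation satisfying \eqref{f} and \eqref{growth} with a stationary local solution that is singular on an $l$-dimensional plane. For $l=0$ this solution can be taken to be an equilibrium of \eqref{rds} with smooth $g$.
\end{theorem}

In particular, $p_{crit}$ cannot be raised by any amount independent of $a$. The closest earlier result known to us is due to Yan \cite{Yan}. For suitable weak solutions of the Ginzburg-Landau equation, without monotonicity, it bounds the parabolic dimension of the space-time singular set by $d-4/(p-1)$.

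The last theorem shows that the singularities do affect the dynamics: injectivity is lost, and the smoothness given by Theorem \ref{T1} cannot be improved in general.

\begin{theorem}\label{T3}
Let $d\ge5$, $k=5$, let $\Omega$ be the unit ball and $\gamma\in(0,1]$. Each of the following occurs for some $a$, some $g\in C^\infty(\overline\Omega)$ and some $f\in C^\infty$ that satisfies \eqref{f} and has polynomially bounded derivatives of all orders.
\begin{enumerate}
\item The attractor contains a two-dimensional disc which $S(1)$ maps to a single point.
\item The derivative $DS(1)$ is not $\gamma$-H\"older continuous on $\mathcal A$. In particular, $S(1)$ is not of class $C^2$.
\end{enumerate}
\end{theorem}

In case (1) the attractor is finite-dimensional and the semigroup is $C^{1,\gamma'}$ for some $\gamma'>0$. Yet the dynamics on $\mathcal A$ is not conjugate, even topologically, to that of any Lipschitz system of ODEs. The counterexamples to finite-dimensional reduction in \cite{EKZ} exhibit super-exponential convergence of trajectories in infinite time; here the trajectories actually meet.

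Let us explain the proof of Theorem \ref{T1}. The potential $f'(u)$ in the linearized equation need not be integrable, and for systems there is no maximum principle or Kato inequality to handle it. We compare solutions $w_1,w_2$ of two such equations, built on solutions $u_1,u_2$ of \eqref{rds}, by means of
$$
\int_\Omega\chi\Big(\frac{|(u_1,u_2,w_1,w_2)|}{m}\Big)\,|w_1-w_2|^{2-\delta}\,dx,
$$
where $\chi$ is a cut-off function. Because the cut-off is radial in all four unknowns together, its derivative meets the nonlinear terms only in the combinations controlled by the energy identities. Because the exponent is below $2$, the resulting errors are $O(m^{-\delta})$. Cut-offs of this kind come from the theory of renormalized solutions, see \cite{BM} and, for systems, \cite{Fi}. The use of exponents close to $2$ for non-scalar diffusion is also known, see \cite{CM} and \cite[Section 7]{KSZ}.

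Section \ref{s2} collects known facts and three elementary lemmas, and Section \ref{s3} shows that weak solutions become strong. Theorem \ref{T1} is proved in Section \ref{s4} and Corollary \ref{C1} in Section \ref{s5}. Theorems \ref{T2} and \ref{T3} occupy Sections \ref{s6} and \ref{s7}. Section \ref{s8} lists some questions that we leave aside.

\section{Notation and preliminaries}\label{s2}

We write $u.v$ for the inner product in $\R^k$, $\|\cdot\|$ for the norm in $H$, and $\mathcal B_R$ for the closed ball of radius $R$ in $H$. For a matrix, $V\ge-K$ means that $V\xi.\xi\ge-K|\xi|^2$ for all $\xi$; we take $K\ge0$. In Sections \ref{s2}--\ref{s5} we work on an interval $[0,T]$ with initial data in $\mathcal B_R$, and constants $C$ may depend on $R$, $T$ and the data of \eqref{rds}. Put
$$
\mathbb D:=\{u\in H^2\cap H^1_0:\ f(u)\in H\},\qquad \|u\|_{\mathbb D}:=\|u\|_{H^2}+\|f(u)\|.
$$
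We use the following results of \cite[Sections 3--5]{KSZ}.

\begin{proposition}\label{known}
For $u_0\in\mathbb D$, problem \eqref{rds} has a unique strong solution. This means that $u$ is weakly continuous in $H^2\cap H^1_0$, and $f(u)$ and $\Dt u$ are weakly continuous in $H$. It satisfies
\begin{gather}
\|u(t)\|_{\mathbb D}\le C\big(1+\|\Dt u(t)\|+\|u(t)\|_{H^1}\big),\label{ell}\\
\|u(t)\|_{H^1}^2+\int_t^{T}\|u(s)\|_{H^2}^2\,ds\le Ct^{-1}.\label{h1}
\end{gather}
The solution operators extend by continuity to a semigroup $S(t)$ in $H$. Its trajectories, called weak solutions, lie in $C([0,T];H)\cap L^2(0,T;H^1_0)$, and the difference $w$ of two of them satisfies
\begin{equation}\label{lip}
\|w(t)\|^2+\int_s^t\|\Nx w\|^2\,dt'\le C\|w(s)\|^2,\qquad 0\le s\le t\le T.
\end{equation}
The semigroup has an absorbing ball and a global attractor $\mathcal A$, which is the union of all complete trajectories bounded in $H$.
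\end{proposition}

Let $\mathcal E$ be the class of functions $y\in C([0,T];H)\cap L^2(0,T;H^1_0)$ such that
$$
h_y:=\Dt y-a\Dx y\in L^2(s,T;H)\quad\text{for every } s>0.
$$
Let $Y=(y_1,\dots,y_N)$ with $y_j\in\mathcal E$, and let $\Psi\in C^2(\R^{kN})$ have bounded second derivatives and $\nabla\Psi(0)=0$. The usual chain rule gives, for almost all $t$,
\begin{equation}\label{chain}
\frac d{dt}\int_\Omega\Psi(Y)=-\sum_{i=1}^d\int_\Omega D^2\Psi(Y)[\partial_iY,a\partial_iY]+\int_\Omega\nabla\Psi(Y).h_Y,
\end{equation}
where $a$ acts on each block of $Y$.

\begin{lemma}\label{energy}
If $y\in\mathcal E$ and $y.h_y\le K|y|^2+b|y|$ with $0\le b\in L^2(\Omega)$, then
$$
\sup_{t\le T}\|y(t)\|^2+\int_0^T\!\!\int_\Omega\big(|\Nx y|^2+|y.h_y|\big)\le C\big(\|y(0)\|^2+\|b\|^2\big).
$$
\end{lemma}
\begin{proof}
Use \eqref{chain} with $\Psi=|y|^2/2$ on $[s,T]$. The positive part of $y.h_y$ is at most $K|y|^2+b|y|$, and its negative part can be moved to the left-hand side. Apply Gronwall's inequality and let $s\to0$.
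\end{proof}

The lemma applies to solutions of \eqref{rds} in $\mathcal E$, with $b=|g-f(0)|$. It also applies, with $b=0$, to solutions $w\in\mathcal E$ of
\begin{equation}\label{lin}
\Dt w=a\Dx w-V(t,x)w,\qquad V\ge-K.
\end{equation}
From now on we fix
$$
\delta:=\min\Big\{\frac{\alpha}{2|a|},\ \frac4d\Big\}\le\frac12 .
$$

\begin{lemma}\label{radial}
Let $\rho>0$ be smooth and even with $|s\rho'(s)|\le\delta\rho(s)$, and let $\Phi(z)=\int_0^{|z|}\rho(s)s\,ds$. Then $D^2\Phi(z)[\xi,a\xi]\ge0$, and $-\nabla\Phi(z).Vz\le3K\Phi(z)$ whenever $V\ge-K$.
\end{lemma}
\begin{proof}
We have $\nabla\Phi=\rho z$, so
$$
D^2\Phi[\xi,a\xi]=\rho\,a\xi.\xi+\frac{\rho'}{|z|}(z.\xi)(z.a\xi)\ge(\alpha-\delta|a|)\rho|\xi|^2.
$$
Also $(\rho s^2)'\le3\rho s$, whence $\rho|z|^2\le3\Phi$.
\end{proof}

The next inequality is classical in the theory of monotone operators, see \cite{Br}.

\begin{lemma}\label{mono}
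If $F\in C^1(\R^k,\R^k)$ and $F'\ge-K$, then for all $u\in\R^k$ and $\lambda>0$
$$
\lambda|F(u)|\le F(u).u+(|u|+\lambda)\max_{|v|\le\lambda}|F(v)|+K(|u|+\lambda)^2.
$$
\end{lemma}
\begin{proof}
Take $v=\lambda F(u)/|F(u)|$ in $(F(u)-F(v)).(u-v)\ge-K|u-v|^2$.
\end{proof}

\section{Regularization of weak solutions}\label{s3}

We need to know that all weak solutions belong to $\mathcal E$. For $f$ of polynomial growth this is proved in \cite[Section 6]{KSZ}. Lemma \ref{mono} makes that restriction unnecessary.

\begin{proposition}\label{smooth}
Every weak solution is strong for $t>0$, and
$$
\|\Dt u(t)\|+\|u(t)\|_{\mathbb D}\le Ct^{-1-d/4},\qquad 0<t\le T.
$$
\end{proposition}
\begin{proof}
By density and Fatou's lemma it suffices to prove the estimate for $u_0\in\mathbb D\cap\mathcal B_R$. Lemmas \ref{energy} and \ref{mono} bound $f(u)$ in $L^1((0,2T)\times\Omega)$, and \eqref{h1} gives $\int_{t/2}^{2t}\|\Dx u\|\,ds\le C$. Hence $\int_{t/2}^{2t}\|\Dt u\|_{L^1}\,ds\le C$. For $0<h<t$ the function $\theta(s)=(u(s+h)-u(s))/h$ therefore satisfies $\int_{t/2}^t\|\theta\|_{L^1}\,ds\le C$, and it obeys \eqref{lip}.

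Let $t/2\le s'<s\le t$. By \eqref{lip} and Nash's inequality $\|\theta\|\le\eb\|\Nx\theta\|+C\eb^{-d/2}\|\theta\|_{L^1}$,
$$
(s-s')\|\theta(s)\|\le C\int_{s'}^{s}\|\theta\|\le C\eb(s-s')^{1/2}\|\theta(s')\|+C\eb^{-d/2}.
$$
Taking $\eb$ to be a small multiple of $(s-s')^{1/2}$, we get
$$
\|\theta(s)\|\le2^{-d-2}\|\theta(s')\|+C(s-s')^{-1-d/4}.
$$
Iterate this along $s_j=(1+2^{-j})t/2$. Since $\theta$ is bounded in $H$, we find $\|\theta(t)\|\le Ct^{-1-d/4}$. It remains to let $h\to0$ and to use \eqref{ell} and \eqref{h1}.
\end{proof}

\section{Differentiability with respect to the initial data}\label{s4}

We start with a small gain of integrability for \eqref{lin}, as in \cite[Section 7]{KSZ}.

\begin{lemma}\label{gain}
If $w\in\mathcal E$ solves \eqref{lin} and $\|w(0)\|\le1$, then $\int_\Omega|w(t)|^{2+\delta}\le Ct^{-1}$, with $C$ independent of $V$.
\end{lemma}
\begin{proof}
Let $\Phi_N$ be given by Lemma \ref{radial} with $\rho(s)=\big(\frac{1+s^2}{1+s^2/N}\big)^{\delta/2}$, $N\ge1$. Its second derivatives are bounded, so \eqref{chain} gives $\int\Phi_N(w(t))\le C\int\Phi_N(w(s))$ for $0<s<t$. Averaging over $s$, we obtain
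$$
t\int_\Omega\Phi_N(w(t))\le C\int_0^T\!\!\int_\Omega(1+|w|^{2+\delta})\le C.
$$
The last step uses Lemma \ref{energy} and the embedding $L^\infty(L^2)\cap L^2(H^1_0)\subset L^{2+4/d}$. Now let $N\to\infty$.
\end{proof}

The key estimate says that a solution of \eqref{lin} hardly depends on the values of the potential on the set where a solution of \eqref{rds} is large.

\begin{proposition}\label{key}
Let $u_1,u_2$ be weak solutions of \eqref{rds} starting in $\mathcal B_R$. Let $w_1,w_2\in\mathcal E$ solve \eqref{lin} with measurable potentials $V_1,V_2\ge-K$, and let $w_1(0)=w_2(0)\in\mathcal B_1$. Then, for all $m\ge1$ and $0<t\le T$,
\begin{equation}\label{keyest}
\|w_1(t)-w_2(t)\|^4\le\frac Ct\big(m^{-\delta}+m^2I_m\big),
\end{equation}
where
$$
I_m:=\iint_{\{|u_1|\le2m,\ |u_2|\le2m\}}|V_1-V_2|\,dx\,dt
$$
and $C$ does not depend on $m$, $V_1$, $V_2$.
\end{proposition}
\begin{proof}
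Put $Y=(u_1,u_2,w_1,w_2)$ and $z=w_1-w_2$. By Proposition \ref{smooth} all components of $Y$ lie in $\mathcal E$, so Lemma \ref{energy} gives
\begin{equation}\label{Y}
\sup_{t\le T}\|Y(t)\|^2+\int_0^T\!\!\int_\Omega\big(|\Nx Y|^2+|Y.h_Y|\big)\le C.
\end{equation}
Let $\Phi$ be given by Lemma \ref{radial} with $\rho(s)=(\eb+s^2)^{-\delta/2}$, $\eb>0$. Then
$$
0\le\Phi(z)\le|z|^{2-\delta},\qquad|\nabla\Phi(z)|\le|z|^{1-\delta}.
$$
Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We apply \eqref{chain} to
$$
\Psi(Y)=\chi(|Y|/m)\,\Phi(z).
$$
Note that $|z|\le4m$ on the support of $\Psi$. The constants below are independent of $\eb$.

\emph{Diffusion terms.} The part $\chi D^2\Phi$ of $D^2\Psi$ has the right sign by Lemma \ref{radial}. The remaining parts are bounded by $C(m^{-1}|\nabla\Phi|+m^{-2}\Phi)\le Cm^{-\delta}$. Hence
$$
-\sum_iD^2\Psi(Y)[\partial_iY,a\partial_iY]\le Cm^{-\delta}|\Nx Y|^2.
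$$

\emph{Reaction terms.} Since $h_z=-V_1z-(V_1-V_2)w_2$, we have
$$
\nabla\Psi(Y).h_Y=\Phi(z)\,\chi'\,\frac{Y.h_Y}{m|Y|}-\chi\nabla\Phi(z).V_1z-\chi\nabla\Phi(z).(V_1-V_2)w_2.
$$
The first term is supported in $\{m\le|Y|\le2m\}$ and is at most $Cm^{-\delta}|Y.h_Y|$. The second is at most $3K\Psi$ by Lemma \ref{radial}. The third is supported in $\{|Y|\le2m\}$ and is at most $Cm^2|V_1-V_2|$.

The function $t\mapsto\int\Psi(Y(t))$ is continuous and vanishes at $t=0$. So Gronwall's inequality and \eqref{Y} give $\int\Psi(Y(t))\le C(m^{-\delta}+m^2I_m)$. We let $\eb\to0$, which bounds the integral of $|z(t)|^{2-\delta}$ over $\{|Y(t)|\le m\}$. On the complement, $|z|^{2-\delta}\le Cm^{-\delta}|Y|^2$. Thus
$$
\int_\Omega|z(t)|^{2-\delta}\le C\big(m^{-\delta}+m^2I_m\big).
$$
Finally, $\|z\|^4\le\int|z|^{2-\delta}\int|z|^{2+\delta}$, and Lemma \ref{gain} bounds the second factor.
\end{proof}

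\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. The candidate for the derivative.} Let $u_0\in\mathcal B_R$ and $u(t)=S(t)u_0$. Define $V^n[u]=f'(u)$ where $|u|\le n$ and $V^n[u]=0$ elsewhere. This potential is bounded and $V^n[u]\ge-K$. Let $L_n(t,u_0)$ be the solution operator of \eqref{lin} with this potential. For fixed $n$ and $t>0$ it is bounded from $H$ to $H^1_0$, uniformly in $u_0$.

For $n'\ge n\ge2$ apply Proposition \ref{key} with $u_1=u_2=u$, $V_1=V^n[u]$, $V_2=V^{n'}[u]$ and $m=n/2$. Then $I_m=0$. Hence $L_n(t,u_0)$ converges in the operator norm to a compact operator $L(t,u_0)$, and
\begin{equation}\label{Ln}
\|L(t,u_0)-L_n(t,u_0)\|_{\mathcal L(H)}\le Ct^{-1/4}n^{-\delta/4}.
\end{equation}
The same argument with $V_2=f'(u)$ shows that
\begin{equation}\label{ident}
w\in\mathcal E,\quad\Dt w=a\Dx w-f'(u)w\quad\Longrightarrow\quad w(t)=L(t,u_0)w(0).
\end{equation}

\emph{Step 2. Differentiability.} Let $v_0\in\mathcal B_R$, $v(t)=S(t)v_0$ and $\eb=\|v_0-u_0\|>0$. The quotient $(v-u)/\eb$ belongs to $\mathcal E$ and solves \eqref{lin} with
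$$
V_1=\int_0^1f'(u+s(v-u))\,ds\ge-K.
$$
Take $u_1=u$, $u_2=v$ and $V_2=V^n[u]$ with $n\ge2m$. Let $\omega_m$ be a concave nondecreasing modulus of continuity of $f'$ on the ball of radius $2m$ in $\R^k$. By Jensen's inequality and \eqref{lip},
$$
I_m\le\int_0^T\!\!\int_\Omega\omega_m(|v-u|)\le C\omega_m(\eb).
$$
Insert this in \eqref{keyest}, let $n\to\infty$ and minimize over $m$. We obtain
\begin{equation}\label{frechet}
\|S(t)v_0-S(t)u_0-L(t,u_0)(v_0-u_0)\|\le Ct^{-1/4}\eb\,\Theta(\eb),
\end{equation}
where
$$
\Theta(\eb):=\inf_{m\ge1}\big(m^{-\delta}+m^2\omega_m(\eb)\big)^{1/4}\to0\quad\text{as }\eb\to0.
$$
Since $R$ is arbitrary, $S(t)$ is differentiable everywhere and $DS(t)(u_0)=L(t,u_0)$.

\emph{Step 3. Continuity of the derivative.} The choice $V_1=V^n[v]$, $V_2=V^n[u]$ leads to the same bound for $I_m$. Therefore
$$
\|L(t,v_0)-L(t,u_0)\|_{\mathcal L(H)}\le Ct^{-1/4}\Theta(\eb).
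$$
If $|f''(u)|\le C(1+|u|)^q$, we may take $\omega_m(\eb)=Cm^q\eb$. For $\eb\le1$ the choice $m=\eb^{-1/(2+q+\delta)}$ then gives $\Theta(\eb)\le C\eb^\gamma$ with $\gamma=\frac{\delta}{4(2+q+\delta)}$.
\end{proof}

\section{Volume contraction and exponential attractors}\label{s5}

\begin{proof}[Proof of Corollary \ref{C1}]
\emph{Step 1. The dimension.} Let $\Lambda_N(L)$ be the product of the $N$ largest singular values of an operator $L$. We use the theorem of Chepyzhov and Ilyin \cite{CI} in the following form. Let a compact set $X$ in a Hilbert space be strictly invariant under a map $S$. Suppose that $S$ is uniformly differentiable on $X$, that $DS$ is norm continuous on $X$, and that $\sup_X\Lambda_N(DS)<1$. Then $\dim_FX\le N$.

Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of the Dirichlet Laplacian on $\R^k$-valued functions. The operators $L_n$ come from bounded potentials, so the Liouville formula \cite[Chapter V]{Tem} applies to them and gives
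$$
\Lambda_N(L_n(1,u_0))\le\exp\Big(KN-\alpha\sum_{j=1}^N\lambda_j\Big).
$$
By \eqref{Ln} the same bound holds for $DS(1)(u_0)$. The Li-Yau inequality \cite{LY} gives $\sum_{j\le N}\lambda_j\ge c_d(k|\Omega|)^{-2/d}N^{1+2/d}$. So the exponent is negative once $N>C_dk|\Omega|(K/\alpha)^{d/2}$, which proves \eqref{dim}.

\emph{Step 2. The exponential attractor.} Choose an absorbing ball $\mathcal B_R$ and $T>0$ with $S(T)\mathcal B_R\subset\mathcal B_R$. We claim that the set
$$
\mathcal Q=\Big\{\frac{S(T)v_0-S(T)u_0}{\|v_0-u_0\|}:\ u_0,v_0\in\mathcal B_R,\ u_0\ne v_0\Big\}
$$
is precompact in $H$. Fix $\eta>0$. By \eqref{Ln} and \eqref{frechet}, if $\eb$ is small, the quotients with $\|v_0-u_0\|\le\eb$ lie within distance $\eta$ of a bounded subset of $H^1_0$. The other quotients are bounded in $H^1_0$ by Proposition \ref{smooth}. Thus $\mathcal Q$ is totally bounded.

The closed absolutely convex hull of $\mathcal Q$ is the unit ball of a Banach space $H_1$ compactly embedded in $H$, and
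$$
\|S(T)v_0-S(T)u_0\|_{H_1}\le\|v_0-u_0\|,\qquad u_0,v_0\in\mathcal B_R.
$$
Moreover, $(t,u_0)\mapsto S(t)u_0$ is Lipschitz on $[T,2T]\times\mathcal B_R$ by \eqref{lip} and Proposition \ref{smooth}. These two properties imply the existence of an exponential attractor, see \cite{EMZ} and \cite[Section 8]{KSZ}.
\end{proof}

\section{Partial regularity and singular equilibria}\label{s6}

Let $Q_r(t,x)=(t-r^2,t+r^2)\times B_r(x)$ and $Q_r=Q_r(0,0)$. We write $\avg{w}{Q}$ for the mean of $w$ over $Q$. Solutions in this section have $\Dt w$ and $D_x^2w$ in $L^2$.

\subsection{A boundedness criterion}
We follow the compactness method of Giusti and Miranda \cite{GM}. Lemma \ref{mono} takes the place of a growth condition.

\begin{lemma}\label{decay}
There are $\vartheta,\eta\in(0,1/4)$, depending only on $a$, $d$ and $k$, with the following property. Let $\Dt w=a\Dx w-F(w)+G$ in $Q_1$, where
$$
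F'\ge-\eta,\qquad\max_{|v|\le1/\eta}|F(v)|+\|G\|_{L^\infty}\le\eta,\qquad\avg{|w|^2}{Q_1}\le1.
$$
Then $\avg{|w-\avg{w}{Q_\vartheta}|^2}{Q_\vartheta}\le\vartheta$.
\end{lemma}
\begin{proof}
Every solution of $\Dt h=a\Dx h$ in $Q_{1/2}$ with $\int_{Q_{1/2}}|h|^2\le|Q_1|$ satisfies $\avg{|h-\avg{h}{Q_\vartheta}|^2}{Q_\vartheta}\le C_0\vartheta^2$ for $\vartheta<1/4$, by interior regularity. Fix $\vartheta$ with $C_0\vartheta<1$, and suppose that the assertion fails for $w_j$, $F_j$, $G_j$ with $\eta_j\to0$.

Multiply the equation by $\zeta^2w_j$, where $\zeta\in C_0^\infty(Q_1)$ equals $1$ on $Q_{1/2}$. Since $F_j(w).w\ge-\eta_j(|w|^2+|w|)$, we get
$$
\int_{Q_{1/2}}\big(|\Nx w_j|^2+|F_j(w_j).w_j|\big)\le C.
$$
Lemma \ref{mono} with $\lambda=\eta_j^{-1/2}$ now gives $\|F_j(w_j)\|_{L^1(Q_{1/2})}\le C\eta_j^{1/2}$. Thus $w_j$ is bounded in $L^2(H^1)$ and $\Dt w_j$ is bounded in $L^1(H^{-1}+L^1)$ on $Q_{1/2}$. By \cite[Corollary 4]{Si}, a subsequence converges in $L^2(Q_{1/2})$. Its limit solves $\Dt h=a\Dx h$, so $\vartheta\le C_0\vartheta^2$, a contradiction.
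\end{proof}

\begin{proposition}\label{crit}
Let $N=\eta^{-1}+2\vartheta^{-(d+2)/2}$, and let $u$ solve the equation in \eqref{rds} in $Q_{2r}(t,x)$. Suppose that, for some $\lambda>0$,
\begin{equation}\label{small}
Kr^2\le\eta,\qquad r^2\Big(\max_{|v|\le N\lambda}|f(v)|+\|g\|_{L^\infty}\Big)\le\eta\lambda,
\end{equation}
and $\avg{|u|^2}{Q_{2r}(t,x)}\le2^{-d-2}\lambda^2$. Then $|u|\le N\lambda$ almost everywhere in $Q_r(t,x)$.
\end{proposition}
\begin{proof}
Let $(t_0,x_0)\in Q_r(t,x)$ and $w(s,y)=\lambda^{-1}u(t_0+r^2s,x_0+ry)$. Then $\avg{|w|^2}{Q_1}\le1$, and $w$ solves an equation as in Lemma \ref{decay} with $F(v)=r^2\lambda^{-1}f(\lambda v)$. By \eqref{small}, $F'\ge-\eta$ and $\max_{|v|\le N}|F|+\|G\|_{L^\infty}\le\eta$.

Put $c_0=0$, $c_j=\avg{w}{Q_{\vartheta^j}}$ for $j\ge1$, and
$$
w_j(s,y)=\vartheta^{-j/2}\big(w(\vartheta^{2j}s,\vartheta^jy)-c_j\big).
$$
Suppose that $\avg{|w_i|^2}{Q_1}\le1$ for all $i\le j$. Then $|c_{i+1}-c_i|\le\vartheta^{i/2}\vartheta^{-(d+2)/2}$ for these $i$, so $|c_j|\le N-\eta^{-1}$. The equation for $w_j$ has the nonlinearity $\vartheta^{3j/2}F(c_j+\vartheta^{j/2}v)$ and the force $\vartheta^{3j/2}G$. Hence Lemma \ref{decay} applies to $w_j$ and gives $\avg{|w_{j+1}|^2}{Q_1}\le1$. By induction $|c_j|\le N$ for all $j$. The Lebesgue differentiation theorem finishes the proof.
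\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T2}]
By Proposition \ref{smooth}, weak solutions have $\Dt u,D^2_xu\in L^\infty(L^2)$ locally in $t>0$. Put $\kappa=2/(p-1)$ under \eqref{growth} and $\kappa=0$ otherwise. In both cases the claimed bound is $d_*=d-4-2\kappa$.

Fix $t$ and $s>d_*$ with $s\ne d-4$. If $d_*<0$, take $s<0$. For $x$ in a compact subset of $\Omega$ and small dyadic $r$ let
$$
e_r(x)=r^{-2}\int_{Q_r(t,x)}\big(|\Dt u|^2+|D_x^2u|^2\big).
$$
If the balls $B_r(x_i)$ are disjoint, then $\sum_ie_r(x_i)\le C$. So the set $\{e_r>r^s\}$ can be covered by $Cr^{-s}$ balls of radius $2r$. The set $E$ of points lying in infinitely many of these sets thus has Hausdorff dimension at most $s$, and is empty if $s<0$. It suffices to show that $(t,x)$ is not singular when $x\notin E$.

Let $\beta=(s+4-d)/2$, so that $\beta>-\kappa$ and $\beta\ne0$. By Poincar\'e's inequality there are affine functions $\ell_r$ of the space variable such that, for all small dyadic $r$,
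$$
\avg{|u-\ell_r|^2}{Q_r(t,x)}\le Cr^{4-d}e_r(x)\le Cr^{2\beta}.
$$
Hence $|\ell_r-\ell_{2r}|\le Cr^\beta$ in $B_r(x)$. Summing over the scales gives $|\ell_r|\le C(1+r^\beta)$ in $B_r(x)$. So the last hypothesis of Proposition \ref{crit} holds with $\lambda=C'(1+r^\beta)$.

If $\beta>0$, then $\lambda$ stays bounded and \eqref{small} holds for small $r$, whatever $f$ is. If $\beta<0$, then \eqref{growth} is assumed, and \eqref{small} holds for small $r$ because $r^2\lambda^{p-1}\to0$.
\end{proof}

\subsection{Singular equilibria}\label{ss:sing}
We now prove the converse part of Theorem \ref{T2}. The solutions are logarithmic spirals. Such profiles are a known source of counterexamples for linear equations with complex coefficients, see \cite{Mo} and the references there.

Identify $\R^2$ with $\C$ and let $f(u)=c|u|^{p-1}u$. For $\xi=(\xi_1+i\xi_2)u/|u|$ we have
$$
f'(u)\xi.\xi=|u|^{p-1}\big(\Ree c\,(p\xi_1^2+\xi_2^2)+(p-1)\Imm c\;\xi_1\xi_2\big).
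$$
So $f'\ge0$ and $f(u).u\ge0$ under the well-known condition (see \cite{OY})
\begin{equation}\label{angle}
|\arg c|<\arctan\frac{2\sqrt p}{p-1}=2\arctan p^{-1/2}.
\end{equation}

Let $n=d-l$ and $\kappa=2/(p-1)$. The assumption on $l$ means that $n>4+2\kappa$. Put $b=n-2-\kappa$ and
$$
U(x)=|x'|^{\,s},\qquad s=-\kappa+i\sqrt{\kappa b},\qquad x=(x',x'')\in\R^n\times\R^l.
$$
Then $U\in H^2_{loc}(\R^d)$, $|U|^{p-1}=|x'|^{-2}$, and
$$
\Dx U=s(s+n-2)|U|^{p-1}U,\qquad s(s+n-2)=i\sqrt{\kappa b}\,\big(\sqrt b+i\sqrt\kappa\big)^2.
$$
Thus $a\Dx U=f(U)$ for $a=e^{-i\varphi}$ and $c=a\,s(s+n-2)$, and
$$
\arg c=\frac\pi2-\varphi+2\arctan\sqrt{\kappa/b}.
$$
Since $b>\kappa+2$, we have $\kappa/b<1/p$. So \eqref{angle} holds if $\varphi<\pi/2$ is close enough to $\pi/2$, and then $\Ree a>0$. The solution $U$ is singular exactly on the plane $x'=0$.

Let $l=0$ and $0\in\Omega$. Take $\zeta\in C_0^\infty(\Omega)$ equal to $1$ near $0$ and of the form $\zeta=e^{-1/\psi}$ where it is small and positive, so that $\zeta^p$ is smooth too. Then $\zeta U\in\mathbb D$ is an equilibrium of \eqref{rds} with the smooth force $g=f(\zeta U)-a\Dx(\zeta U)$. Theorem \ref{T2} is proved.\qed

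\section{Counterexamples}\label{s7}

In this section $d\ge5$, $\Omega$ is the unit ball, and
$$
r=|x|,\qquad\tau=-t,\qquad R_*=\sqrt{\tau^2+r^2},\qquad\mu=\tfrac{d-1}2,\qquad c_*=\mu(\mu-1).
$$
We use repeatedly that, if $\Dt\phi=\partial_y^2\phi$, then $G(t,y)=y^{-\mu}\phi(t,y)$ satisfies
\begin{equation}\label{G}
G_{yy}+\frac{d-1}{y}G_y-G_t=-\frac{c_*}{y^2}G.
\end{equation}

We first show that a linear equation whose potential is singular at one point of space-time can be embedded in a smooth autonomous system. Designing the nonlinearity around a prescribed solution is a familiar device, see \cite{Tao,EKZ}. The difficulty here is to keep the condition $f'\ge-K$.

\subsection{Embedding of singular potentials}

\begin{definition}
Let $V(\tau,r)$ be a complex function which is smooth on the set $\{\tau>-\tau_0,\ r\ge0\}\setminus\{(0,0)\}$ for some $\tau_0>0$. We call $V$ \emph{admissible} if
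\begin{enumerate}
\item[(V1)] $V=-c_*/r^2$ for $r\ge1/2$;
\item[(V2)] for large $\tau$, $V$ is a smooth function of $(1/\tau,r)$, up to $1/\tau=0$;
\item[(V3)] near $(0,0)$ we have $|\Imm V|\le\Ree V$, and $V$ and each of its derivatives are bounded by a negative power of $R_*$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{embed}
Let $V$ be admissible. There is a system \eqref{rds} for $u=(U,\sigma,w)\in\C\times\R\times\C$, with $f$ and $g$ as in Theorem \ref{T3}, of the form
$$
a=\operatorname{diag}(a_1,1,1),\qquad f=\big(f_1(U),f_2(U,\sigma),f_3(U,\sigma,w)\big),
$$
which has the following properties. It has a strong solution $\bar u(t)=(U(x),\sigma(t,x),0)$, $t\le0$, bounded in $H$. Moreover, for some $N$ and all $t<0$,
\begin{equation}\label{f3}
f_3(U(x),\sigma(t,x),w)=V(\tau,r)w\quad\text{if }\ |w|\le\min\{1,R_*^N\}.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1. A component that records $r$.} Take $p=7$ and $l=0$ in Section \ref{ss:sing}, which is possible since $d>14/3$. This gives $a_1$, $s$ with $\Ree s=-1/3$, and $f_1(U)=c|U|^6U$. Let $U(x)=\zeta(r)r^s$, where $\zeta$ is smooth and nonincreasing, equals $1$ for $r\le1/2$, and equals $1-r$ near $r=1$. Then $U\in H^2\cap H^1_0$, and $g_1=f_1(U)-a_1\Dx U$ is smooth in $\overline\Omega$. We put $g=(g_1,0,0)$.

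The curve $r\mapsto U$, $0<r\le1$, is a properly embedded smooth arc in $\C$, because its speed does not vanish and $|U|$ is strictly decreasing. By a partition of unity there is a smooth function $\varrho:\C\to(0,2]$ such that $\varrho(U(x))=|x|$, and $\varrho(U)=|U|^{-3}$ for large $|U|$. All derivatives of $\varrho$ are bounded.

\emph{Step 2. A component that records $t$.} Let $\varsigma=(1+\tau)^{-1/2}$, so that $\Dt\varsigma=\varsigma^3/2$. The function $E(\xi)=\int_0^\xi e^{y^2/4}\,dy$ is a diffeomorphism of $\R$, and $E((1-y)\varsigma)$ solves the one-dimensional heat equation. Choose a smooth nondecreasing function $r_0(r)$, equal to $1/4$ near $0$ and to $r$ for $r\ge1/2$, and put
$$
\sigma=r_0^{-\mu}E\big((1-r_0)\varsigma\big).
$$
This function is smooth, bounded for $t\le0$, and zero on $\partial\Omega$. For $r\le3/4$ the formula can be solved for $\varsigma$, which becomes a smooth function of $(r,\sigma)\in[0,3/4]\times\R$.

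The expression $\Dx\sigma-\Dt\sigma$ is a smooth function of $(r,\varsigma)$, and by \eqref{G} it equals $-c_*\sigma/r^2$ for $r\ge1/2$. Hence it can be written as $h(r,\sigma)$ with $h$ smooth on $[0,2]\times\R$. Let $\chi_1\in C_0^\infty(\R)$ equal $1$ on the range of $\sigma$, and define
$$
f_2(U,\sigma)=\chi_1(\sigma)\,h(\varrho(U),\sigma).
$$
Then $\sigma(t,x)$ solves the second equation, and $f_2$ is bounded together with all its derivatives.

\emph{Step 3. The third component.} Split $V=V_{reg}+V_{sing}$ by a nonnegative cut-off function. Here $V_{sing}$ is supported in a small neighbourhood of $(0,0)$, in which (V3) holds and $r_0=1/4$, and $V_{reg}$ is smooth. By (V2), $V_{reg}$ is a smooth function of $(r,\varsigma)\in[0,2]\times[0,1]$. Extend it smoothly to all real $\varsigma$, keeping (V1). As in Step 2, it then becomes a smooth function of $(r,\sigma)\in[0,2]\times\R$. Near the support of $V_{sing}$, the map $\tau\mapsto\sigma$ is a diffeomorphism independent of $r$. So $V_{sing}$ and $R_*$ may also be regarded as functions of $(r,\sigma)$, with $V_{sing}$ extended by zero. Choose $N$ so that
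$$
R_*^{-1}|V_{sing}|+|\nabla_{r,\sigma}V_{sing}|\le CR_*^{-N/2}.
$$

Let $\chi$ be the cut-off function from Proposition \ref{key}. Let $\psi>0$ be smooth, equal to $1$ on $[0,1]$ and to a multiple of $\xi^{-1/2}$ for large $\xi$, with $|\xi\psi'(\xi)|\le\psi(\xi)/2$. Define
$$
f_3=\chi(|w|)\Big(\chi_1(\sigma)V_{reg}+\psi\big(|w|/R_*^N\big)V_{sing}\Big)w,\qquad\text{where } r=\varrho(U).
$$
Property \eqref{f3} is clear. Since $R_*\ge\varrho(U)\ge C^{-1}(1+|U|)^{-3}$, the function $f_3$ is smooth and its derivatives are polynomially bounded. The quantities $f_1.U$, $f_2\sigma$ and $f_3.w$ are bounded from below, the last one because $\Ree V_{sing}\ge0$.

It remains to check that $f'\ge-K$. We have $f_1'\ge0$, while $f_2$ and the term with $V_{reg}$ have bounded gradients. Since $|V_{sing}|\le\sqrt2\,\Ree V_{sing}$,
$$
\partial_w(\psi V_{sing}w)\,\xi.\xi\ge\psi\big(\Ree V_{sing}-\tfrac12|V_{sing}|\big)|\xi|^2\ge0.
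$$
The only other terms of $f'$ arise from differentiating $\chi\psi V_{sing}w$ in $U$ or $\sigma$, or from differentiating the factor $\chi$. They vanish for $|w|\ge2$. As $\psi(\xi)\le C\xi^{-1/2}$, they are at most
$$
CR_*^{-N/2}|w|\,\psi\big(|w|/R_*^N\big)\le C|w|^{1/2}\le C.
$$
Thus $f'$ is the sum of a nonnegative matrix and a bounded one.
\end{proof}

The solution $\bar u$ continues for $t>0$ as a bounded trajectory, so it lies on $\mathcal A$.

\subsection{Merging of trajectories}
We need a nonzero solution of $\Dt w=\Dx w-Vw$, with admissible $V$, that vanishes at $t=0$. We start from Appell transforms of complex exponentials. A related construction underlies Escauriaza's example for the heat equation in cones, see \cite{LS}.

\begin{proof}[Proof of Theorem \ref{T3}(1)]
Let $z=1+iA$, where $A>2$ will be chosen large, and
$$
\phi(t,y)=\tau^{-1/2}\exp\Big(\frac{z^2+(1-y)^2}{4\tau}\Big)\sinh\frac{(1-y)z}{2\tau},\qquad\tau>0.
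$$
Up to a factor, this is the difference of the two solutions $\tau^{-1/2}e^{(z\pm(1-y))^2/4\tau}$ of the heat equation. It vanishes at $y=1$, has no zeros for $y<1$, and
\begin{equation}\label{phi}
|\phi|\le\tau^{-1/2}e^{-(A^2-4)/4\tau},\qquad0\le y\le1.
\end{equation}
Let $b(\tau)$ be smooth, equal to $\tau$ for $\tau\le1/4$, constant for $\tau\ge1$, with $0<b\le1/2$ for $\tau>0$. Put
$$
R=\big(r^2+\chi(4r)\,b(\tau)^2\big)^{1/2},\qquad G=y^{-\mu}\phi,\qquad w(t,x)=G(t,R).
$$
Then $R=r$ for $r\ge1/2$, $R<3/4$ for $r\le1/2$, and $R=R_*$ near $(0,0)$. For $t<0$ the function $w$ is smooth in $\overline\Omega$, vanishes on $\partial\Omega$, and has no zeros in $\Omega$. By \eqref{phi},
\begin{equation}\label{wsmall}
|w|\le C_N\min\{1,\tau^N\}\quad\text{for every }N.
\end{equation}

We show that $V=(\Dx w-\Dt w)/w$ is admissible. Introduce
\begin{gather*}
P(\tau,y):=\tau\frac{G_y}G=-\frac{\mu\tau}y-\frac{1-y}2-\frac z2\coth\frac{(1-y)z}{2\tau},\\
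Q(\tau,y):=\tau^2\frac{G_{yy}}G=P^2+\tau P_y.
\end{gather*}
By \eqref{G}, with $P$ and $Q$ evaluated at $y=R$,
\begin{equation}\label{V}
V=Q\,\frac{|\Nx R|^2-1}{\tau^2}+P\,\frac{\Dx R-(d-1)/R+\partial_\tau R}{\tau}-\frac{c_*}{R^2}.
\end{equation}
This gives (V1). Property (V2) holds because, for $\tau\ge1$, $R$ does not depend on $\tau$ and $P/\tau$ is smooth in $(1/\tau,y)$ for $0<y\le3/4$.

For $y\le3/4$, the function $\coth\frac{(1-y)z}{2\tau}-1$ tends to zero with all its derivatives as $\tau\to+0$. So we extend $P$ and $Q$ smoothly to $\tau\le0$ by replacing $\coth$ with $1$. For $r>0$ and small $|\tau|$, $R$ is a smooth function of $(\tau^2,r)$ equal to $r$ at $\tau=0$. Hence both fractions in \eqref{V} are smooth across $\tau=0$, and $V$ is smooth away from $(0,0)$.

Near $(0,0)$ we have $R^2=r^2+\tau^2$, and \eqref{V} becomes
$$
R^2V=-Q+P\Big(\frac\tau R+R\Big)-c_*.
$$
This bounds all derivatives of $V$ by negative powers of $R_*$. Since $|\tau|\le R$, in a small neighbourhood of $(0,0)$ (depending on $A$) we have $P=-iA/2+O(1)$ and $\tau P_y=O(1)$, with constants independent of $A$. Therefore
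$$
R^2V=A^2/4+O(A),
$$
and (V3) holds for large $A$.

Apply Proposition \ref{embed} to this $V$. By \eqref{f3} and \eqref{wsmall}, the function $(U,\sigma(t),\lambda w(t))$ is a strong solution for $t<0$ whenever $\lambda\in\C$ is small enough. It is bounded in $H$ and tends to $\bar u(0)$ as $t\to0$. So it extends to a complete bounded trajectory, which lies on $\mathcal A$. The values of these trajectories at $t=-1$ fill a disc, and $S(1)$ maps this disc to $\bar u(0)$.
\end{proof}

\subsection{The H\"older exponent of the derivative}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
Fix $\beta>0$ with $\beta(2+d/2)<\gamma$. Let $\eb(\tau)\in(0,1/4]$ be smooth for $\tau>0$, equal to $\tau^\beta$ for small $\tau$ and constant for large $\tau$. Let $w_0(r)$ be smooth, positive on $(0,1)$, equal to $r^2$ for $r\le1/4$ and to $r^{-\mu}(1-r)$ for $r\ge1/2$. Let $\chi_0\ge0$ be smooth and nonincreasing, equal to a positive constant near $0$, supported in $[0,1)$, and so small that $|\xi|^2+\chi_0(|\xi|)$ is subharmonic in $\R^d$. Put
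$$
w=w_0(r)+\eb^2\chi_0(r/\eb),\qquad V=\frac{\Dx w+\partial_\tau w}{w},\qquad\tau>0.
$$
For $r>0$ and small $\tau$ the potential $V$ does not depend on $\tau$. So its even extension in $\tau$ is smooth away from $(0,0)$.

Properties (V1) and (V2) are clear from \eqref{G}. Near $(0,0)$ we have $\Dx w\ge0$ and $\partial_\tau w\ge0$, so $V\ge0$. There, if $r\ge\eb$, then $V=2d/r^2$ and $R_*\le2r$. If $r\le\eb$, then $w\ge C^{-1}\eb^2$, the derivatives of $V$ are bounded by negative powers of $\tau$, and $R_*\le2\tau^\beta$. Hence (V3) holds and $V$ is admissible.

Take the system of Proposition \ref{embed}. By \eqref{f3}, $W=(0,0,w)$ is a smooth solution, for $t<0$, of the equation linearized along $\bar u$. So \eqref{ident} gives
$$
W(t)=DS(1)(\bar u(t-1))\,W(t-1),\qquad-1/2\le t<0.
$$
On this interval $\bar u(t-1)\in\mathcal A$ and $W(t-1)$ are Lipschitz functions of $t$ with values in $H$. If $DS(1)$ were $\gamma$-H\"older on $\mathcal A$, then $W$ would be $\gamma$-H\"older on $[-1/2,0)$, and so $\|w(t)-w_0\|\le C\tau^\gamma$. But $\|w(t)-w_0\|$ is a positive multiple of $\tau^{\beta(2+d/2)}$ for small $\tau$. This contradicts the choice of $\beta$.
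\end{proof}

\section{Concluding remarks}\label{s8}

The proof of Proposition \ref{key} rests on the chain rule \eqref{chain}, the energy estimates and a Sobolev embedding. We therefore expect it to carry over to rough diffusion coefficients and to the fractional systems of \cite[Section 9]{KSZ}, where singular solutions may be relevant already for $d=3$. We have not worked this out. The following questions are not answered here.

\smallskip
{\bf Problem 1.} Does Theorem \ref{T1} hold for Cahn-Hilliard systems, or for potentials that are singular at the boundary of a convex set? In the first case the natural energy is nonlocal, so pointwise cut-offs are not available.

\smallskip
{\bf Problem 2.} The examples in Theorem \ref{T2} have integer dimension, and the theorem concerns interior points. Can every dimension below $d-4p/(p-1)$ occur, and how large can the singular set on $\partial\Omega$ be?

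\smallskip
{\bf Problem 3.} The merging trajectories of Theorem \ref{T3} have five components and are unbounded at all times. Can two solutions with smooth initial data merge? Does backward uniqueness hold for the Ginzburg-Landau equation under \eqref{angle}?

\end{document}
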